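\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\A{\mathbf A}\def\C{\mathbf C}\def\Z{\mathbf Z}\def\N{\mathbf N}
\def\f{\mathbf f}\def\m{\mathfrak m}\def\cD{\mathcal D}\def\cQ{\mathcal Q}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[The Bernstein--Sato polynomial of cones]{The Bernstein--Sato polynomial of cones over smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known formula for the minimal exponent of the cone over a transverse projective complete intersection gives one root of its Bernstein--Sato polynomial. We describe the whole polynomial. We obtain closed formulas when the degrees grow quickly and for general equations of equal degree, and we show that the degrees do not always determine the answer. The proofs rest on a formula in terms of the Gauss--Manin system, valid in the weighted homogeneous setting.
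\end{abstract}

\maketitle

\section{Introduction}

Let $Z\subseteq\A^n$ be defined by $\f=(f_1,\ldots,f_r)$, with $f_j\in R=\C[x_1,\ldots,x_n]$. We recall the \emph{Bernstein--Sato polynomial} $b_\f(s)$ of \cite{BMS} in the form that we will use. Put $g=\sum_jf_jy_j$ and consider on $B=R[y_1,\ldots,y_r]$ the operators
$$\partial_l=\frac{\partial}{\partial x_l}+\frac{\partial g}{\partial x_l},\qquad t_j=\frac{\partial}{\partial y_j}+f_j,\qquad s=\sum_jy_jt_j.$$
This is the $\cD$-module of the graph of $\f$, with $y_j=-\partial_{t_j}$. For $m\in\Z$, let $G^m\subseteq B$ be the $\C[\partial_1,\ldots,\partial_n]$-submodule generated by the elements $uy^\mu f^\nu$, with $u\in R$ and $|\nu|-|\mu|\geq m$. Then $b_\f$ is the minimal polynomial of $s$ on $G^0/G^1$. It depends only on the ideal generated by $\f$. If $Z$ is a nonempty complete intersection of codimension $r$, then $b_\f(-r)=0$, and the largest root of $b_\f(s)/(s+r)$ is the negative of the \emph{minimal exponent} $\widetilde\alpha(Z)$ (see \cite{CDMO} and \cite{Di}).

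Suppose now that $r\leq n$ and that the $f_j$ are homogeneous, of degrees $2\leq d_1\leq\ldots\leq d_r$. Let $Z_i=V(f_1,\ldots,f_i)$, with projectivization $Y_i$. We assume throughout that
\begin{equation}\tag{T}
df_1\wedge\ldots\wedge df_i\ \text{ has no zeros on }Z_i\smallsetminus\{0\},\text{ for }1\leq i\leq r.
\end{equation}
Call $i<r$ a \emph{break} if $d_i<d_{i+1}$. If the condition in (T) holds for $i=r$ and for the breaks, then by Bertini's theorem it holds for all $i$ after a general linear change of the equations of each degree. We put
$$D_i=d_1+\ldots+d_i\qquad\text{and}\qquad \alpha_i=i+\frac{n-D_i}{d_i}.$$
Chen, Dirks, and Musta\c{t}\u{a} proved in \cite[Theorem~1.1]{CDM} that $\widetilde\alpha(Z)=\min_i\alpha_i$, under a normal crossing hypothesis that implies (T). Lee \cite{Lee} extended their formula to semi-quasihomogeneous equations whose initial forms satisfy (T).

These results concern a single root. For $r=1$, the whole polynomial is classical: it is $(s+1)\prod_{k=n}^{n(d-1)}(s+k/d)$, where $d=d_1$. For $r>1$, the smallest integer whose negative is a root of $b_\f(s)/(s+r)$ is related to Hodge theory in \cite{DOR}. There is also a closed formula for a different polynomial, attached to a function on a weighted homogeneous complete intersection (see \cite{To}). We are not aware of an earlier computation of $b_\f$ for the above class of cones.

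To state our results, put
$$\beta_i=n-\frac{n-i+1}{d_i},\qquad \kappa_i=\max\{i,\alpha_i\},\qquad \gamma_i=n+i-1-\kappa_i,$$
$$\Lambda_i=\tfrac1{d_i}\Z\cap[\alpha_i,\beta_i],\qquad E_i=\Z\cap[\kappa_i,\gamma_i].$$
For $i<n$, we have $i+q\in E_i$ exactly when $h^{n-1-i-q,q}_{\rm prim}(Y_i)\neq0$ (see Lemma~\ref{hodge}).

\begin{thm}\label{main}
If {\rm (T)} holds, then $b_\f$ has the following properties.
\begin{enumerate}
\item[i)] The nonintegral roots are simple, and the integral roots have multiplicity at most $2$.
\item[ii)] If $-\alpha$ is a nonintegral root, then $\alpha\in\Lambda_i$ for some $i$. Conversely, if $\alpha\in\Lambda_i$ and $\alpha<\alpha_i+1$, then $-\alpha$ is a root.
\item[iii)] For an integer $\ell>r$, the number $-\ell$ is a root if and only if $\ell\in E_r$.
\item[iv)] The largest root of $b_\f(s)/(s+r)$ is $-\min_i\alpha_i$. For $r<n$, it is a double root of $b_\f$ if and only if $n=D_i$, where $i$ is a break or $i=r$.
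\end{enumerate}
\end{thm}

The first assertion in iv) is the formula of \cite{CDM}, which we recover without resolving the singularities of $Z$. The next two theorems show that both bounds in ii) are attained.

\begin{thm}\label{spread}
If {\rm (T)} holds, $r<n$, and $d_{i+1}\geq nd_i$ for all $i<r$, then
$$b_\f(s)=(s+r)\prod_{\alpha\in\bigcup_{i\leq r}(\Lambda_i\cup E_i)}(s+\alpha)\ \prod_{\ell\in(\bigcup_{i<r}E_i)\smallsetminus\{r\}}(s+\ell).$$
\end{thm}

\begin{thm}\label{general}
Suppose that $r<n$, that every degree occurs at least twice, and that the equations of each degree are general, given those of lower degree. Then the nonintegral roots of $b_\f$ are the nonintegral numbers $-\alpha_i-j/d_i$, with $1\leq i\leq r$ and $0\leq j<d_i$. If all degrees are equal to $d$ and $\kappa=\max\{r,\lceil n/d\rceil\}$, then
$$b_\f(s)=(s+r)\prod_{j=0}^{d-1}\Big(s+\frac{n+j}{d}\Big)\prod_{\ell=\kappa+1}^{n+r-1-\kappa}(s+\ell).$$
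\end{thm}

For example, two general quadrics in four variables have $b_\f=(s+2)^2(s+\frac52)(s+3)$. One might hope for a formula in $n,d_1,\ldots,d_r$ that holds whenever (T) does, as for the minimal exponent. No such formula exists (see Remark~\ref{diagonal}).

There is, however, an exact formula in terms of the equations, in the spirit of Malgrange's theorem on isolated hypersurface singularities \cite{Ma}. It is the main ingredient in the above theorems. Here we allow positive integer weights $\deg(x_l)=w_l$, with sum $w$. The \emph{weight} of a monomial $uy^\mu\in B$ is $w+\deg(u)-\sum_jd_j\mu_j$. Let $M=B/\sum_l\partial_lB$ be the Gauss--Manin system of $\f$. For an integer $k$ with $0\leq k\leq D_r$, let $T_k$ be the weight $k$ part of the quotient of $M$ by the images of the operators
\begin{equation}\label{ops}
t_j\ \Big(\text{if}\sum_{d_h\leq d_j}d_h<k\Big),\qquad y_j\ \Big(\text{if}\sum_{d_h<d_j}d_h>k\Big),\qquad y_jt_h\ (\text{if }d_j>d_h).
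\end{equation}
It inherits the filtration $G$ and the action of $s$. Put $\lambda(k)=i+(k-D_i)/d_i$ for $D_{i-1}\leq k\leq D_i$.

\begin{thm}\label{formula}
Let $f_1,\ldots,f_r\in(x_1,\ldots,x_n)^2$ be weighted homogeneous and satisfy {\rm (T)}. Then $(s+\lambda(k))^2T_k=0$, and $(s+\lambda(k))T_k=0$ unless $k=D_i$ for a break $i$. Let $\theta(k,m)\in\{0,1,2\}$ be the smallest exponent for which the corresponding power of $s+\lambda(k)$ kills $\Gr_G^mT_k$. Then
$$b_\f(s)={\rm lcm}\big\{(s+r)^\epsilon,\ (s+\lambda(k)-m)^{\theta(k,m)}\mid 0\leq k\leq D_r,\ m\in\Z\big\},$$
where $\epsilon=1$ if the linear map $\rho$ in \eqref{rho} is zero, and $\epsilon=2$ otherwise.
\end{thm}

For the standard grading and distinct degrees, the spaces $T_k$ are finite-dimensional (see Remark~\ref{finite}). We do not obtain a closed formula for general equations of arbitrary multidegree.

\section{A formula in the weighted homogeneous case}

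This section is devoted to Theorem~\ref{formula}, whose hypotheses we keep. A subscript $k$ denotes the part of weight $k$, and $F_p$ denotes the elements of $y$-degree at most $p$. Quotients of $B$ carry the induced filtrations. We write $\m=(x_1,\ldots,x_n)$ and $\N=\Z_{\geq0}$. We have
$$F_p\subseteq G^{-p},\qquad y_jG^m\subseteq G^{m-1},\qquad \textstyle\sum_jt_jG^m\subseteq G^{m+1},$$
and the last inclusion is an equality for $m\geq0$.

Let $\sigma$ act on $\Gr_G^mB$ as $s+m$. It commutes with $x_l,\partial_l,y_j,t_j$, and the class of $1$ generates $\Gr_GB$ under these operators. Hence $b_\f$ is the minimal polynomial of $\sigma$. In particular, for every quotient $Q$ of $B_k$ by an $s$-stable subspace,
\begin{equation}\label{divides}
b_\f(s+m)\cdot\Gr_G^mQ=0.
\end{equation}
Euler's formula gives
\begin{equation}\label{euler}
\textstyle\sum_lw_l\partial_lx_l=k+\sum_jd_jy_jt_j\quad\text{on }B_k.
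\end{equation}

Let $e_1<\ldots<e_c$ be the distinct degrees, and put $J_a=\{j\mid d_j=e_a\}$, $p_a=|J_a|$, and $s_a=\sum_{j\in J_a}y_jt_j$. We will use the following quotients of $M$ by sums of images of operators:
$$\Psi_i=M/(t_1,\ldots,t_{i-1},y_{i+1},\ldots,y_r),\qquad K_i=M/(t_1,\ldots,t_i,y_{i+1},\ldots,y_r),$$
$$\Phi_a=M/(t_j\text{ for }d_j<e_a,\ y_j\text{ for }d_j>e_a).$$
The operator $y_jt_j=t_jy_j-1$ acts as $0$ modulo the image of $y_j$, and as $-1$ modulo that of $t_j$. So \eqref{euler} implies that for $i\in J_a$ we have
\begin{equation}\label{scalar}
s=-i-(k-D_i)/d_i\quad\text{on }\Psi_{i,k}\text{ and on }\Phi_{a,k}.
\end{equation}
Similarly, $K_i$ is concentrated in weight $D_i$, and $s=-i$ on it. Note that $K_0=0$.

If $k$ is not of the form $D_i$ for a break $i$, then $T_k=\Phi_{a,k}$, where $a$ is such that $D_{j-1}\leq k\leq D_j$ for some $j\in J_a$. Thus $s=-\lambda(k)$ on $T_k$. The breaks are treated next.

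\begin{lem}\label{break}
Let $i\in J_a$ be a break. The endomorphism $s+i$ of $T_{D_i}$ is a nonzero scalar multiple of $s_{a+1}$, factors through the quotient $K_i$, and has square zero. There is an exact sequence
\begin{equation}\label{seq}
\bigoplus_{j\in J_{a+1}}\Phi_{a+1,D_{i+1}}\xrightarrow{(y_j)}T_{D_i}\longrightarrow\Phi_{a,D_i}\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
On $T_{D_i}$ we have $s+i=(s_a+p_a)+s_{a+1}$ and $e_a(s_a+p_a)+e_{a+1}s_{a+1}=0$. Hence $s+i$ is a nonzero multiple both of $s_a+p_a=\sum_{h\in J_a}t_hy_h$ and of $s_{a+1}$. For $h\in J_a$ and $j\in J_{a+1}$, the image of $y_jt_h$ is zero in $T_{D_i}$. Therefore $s+i$ kills the images of $y_j$ and $t_h$, which proves the first assertion. The sequence is exact by definition.
\end{proof}

In particular, $\theta(D_i,m)=2$ implies $\Gr_G^mK_i\neq0$.

Call $uy^\mu f^\nu=y^\mu t^\nu u$ \emph{reduced} if $u\in R$ is homogeneous and $\mu,\nu$ have disjoint supports. Every $y_j^pt_j^q$ is a polynomial in $y_jt_j$ times $y_j^{p-q}$ or $t_j^{q-p}$. Hence $G^mM$ is generated over $\C[y_1t_1,\ldots,y_rt_r]$ by the reduced elements with $|\nu|-|\mu|\geq m$. This ring acts on all the above quotients, and it acts by scalars on $\Psi_{i,k}$ and $K_i$. The weight $k$ of a reduced element satisfies, for any $e$,
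\begin{equation}\label{weight}
k-w=\deg(u)+e(|\nu|-|\mu|)+\textstyle\sum_j(d_j-e)(\nu_j-\mu_j).
\end{equation}

\begin{lem}\label{vanish}
If $i\in J_a$ and $k<w+md_i$, then $G^m\Psi_{i,k}=0$ and $G^m\Phi_{a,k}=0$. If $i$ is a break and $D_i<w+\min\{md_i,md_{i+1}\}$, then $G^mT_{D_i}=0$.
\end{lem}

\begin{proof}
If a reduced element is nonzero in $\Psi_i$ or $\Phi_a$, then all terms of the last sum in \eqref{weight} are nonnegative for $e=d_i$. If it is nonzero in $T_{D_i}$, then $\mu$ vanishes on $J_{a+1}$ or $\nu$ vanishes on $J_a$. So the terms are nonnegative for $e=d_i$ or for $e=d_{i+1}$.
\end{proof}

The hypothesis (T) enters through the following lemma.

\begin{lem}\label{high}
We have $B_k\subseteq G^0$ for $k\gg0$.
\end{lem}

\begin{proof}
Let $I=(f_1,\ldots,f_r)$. Let $\mathfrak a\subseteq R[y]$ be generated by the $g_l=\partial g/\partial x_l$ and the $y_if_j$ with $j\leq i$. Suppose that $(x,y)$ is a zero of $\mathfrak a$ with $y\neq0$, and let $i$ be largest with $y_i\neq0$. Then $x\in Z_i$ and $\sum_{j\leq i}y_jdf_j(x)=0$, so $x=0$. Therefore $\m^q(y)^q\subseteq\mathfrak a$ for some $q\geq 1$.

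For $1\leq p<q$, the part of $y$-degree $p$ of $R[y]/(\mathfrak a+I^pR[y])$ is a finite $R$-module. It is supported at $0$, since the Jacobian matrix has rank $r$ on $Z\smallsetminus\{0\}$. Hence there is $k_0$ such that, for every $p\geq1$, all elements of $y$-degree $p$ and weight at least $k_0$ lie in $\mathfrak a+I^pR[y]$.

We show by induction on $p$ that the elements of $y$-degree $p$ and weight at least $k_0$ lie in $G^0$. This is clear for $p=0$ and for elements of $I^pR[y]$. For the others, we use
$$g_lv=\partial_lv-\frac{\partial v}{\partial x_l}\qquad\text{and}\qquad y_if_jv=y_it_jv-y_i\frac{\partial v}{\partial y_j}.$$
In both formulas, $v$ and the last term have $y$-degree $p-1$ and weight at least that of the left-hand side. Since $\partial_l$ and $y_it_j$ preserve $G^0$, we are done.
\end{proof}

For $z\in\C^c$, a superscript $z$ denotes the joint generalized eigenspace of $s_1,\ldots,s_c$. We call $z$ \emph{admissible} if for all $a<a'$ we have $z_a\in-p_a-\N$ or $z_{a'}\in\N$.

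\begin{lem}\label{eigen}
The $\cD_{\A^n}$-module $B/G^m$ is the direct sum of the $(B/G^m)^z$, with $z$ admissible. Such a summand is supported at $0$ if $m\leq0$ or if $z_a\notin-p_a-\N$ for some $a$.
\end{lem}

\begin{proof}
We may assume that $m\geq0$. By Lemma~\ref{high},
\begin{equation}\label{deep}
t^\nu y^\mu B_k\subseteq G^m\quad\text{for }|\mu|=|\nu|=m\text{ and }k\gg0.
\end{equation}
Summing over the $\mu$ supported on $J_a$ with $|\mu|=q$, we have the identities
$$P_a:=\sum\frac{q!}{\mu!}t^\mu y^\mu=\prod_{j=0}^{q-1}(s_a+p_a+j),\qquad Q_a:=\sum\frac{q!}{\mu!}y^\mu t^\mu=\prod_{j=0}^{q-1}(s_a-j).$$
Fix $v\in B$ and $a<a'$. Each $y_it_j$ with $i\in J_a$ and $j\in J_{a'}$ raises the weight. By \eqref{deep}, any product of $q\gg0$ such operators maps $v$ to $G^m$. It follows that $P_aQ_{a'}v\in G^m$ for $q\gg0$.

The common zeros of the $P_aQ_{a'}$ are admissible, and they lie on finitely many lines parallel to the axes. The class of $v$ is also killed by a product of shifts of $b_\f(s)$. So it generates a finite-dimensional $\C[s_1,\ldots,s_c]$-module, and we get the decomposition.

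By \eqref{deep}, the operator $P_a$ with $q=m$ kills $B/G^m$ in large weights. Under either condition in the second assertion, this operator is invertible on $(B/G^m)^z$. The weights of this summand are then bounded above, so the $x_l$ act locally nilpotently on it.
\end{proof}

We now define the map in Theorem~\ref{formula}. Let $C$ be the quotient of $\bigoplus_{j\in J_c}\Phi_{c,D_{r-1}}/G^0$ by the vectors $\big(\sum_{h\in J_c}t_hv_{jh}\big)_j$, where $v_{jh}=-v_{hj}\in\Phi_{c,D_{r-1}-d_r}$. We put
\begin{equation}\label{rho}
\rho\colon G^0\Phi_{c,D_r}\longrightarrow C,\qquad v\longmapsto(y_jv)_{j\in J_c}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{formula}]
Only the formula for $b_\f$ remains to be proved. We use Kashiwara's equivalence \cite[Theorem~1.6.1]{HTT} in the following form: on $\cD_{\A^n}$-modules supported at $0$, the functor $L\mapsto L/\sum_l\partial_lL$ is exact and faithful. Let $\mathbf e_1,\ldots,\mathbf e_c$ be the standard basis of $\C^c$. For $j\in J_a$, the operator $y_j$ shifts eigenvalues by $\mathbf e_a$, and $t_j$ shifts them by $-\mathbf e_a$.

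For $0\leq k\leq D_r$, there is a unique point $z(k)$ of the form
$$(-p_1,\ldots,-p_{a-1},z_a,0,\ldots,0),\qquad -p_a\leq z_a\leq0,$$
whose scalar product with $(e_1,\ldots,e_c)$ is $-k$. Its coordinates add up to $-\lambda(k)$.

\noindent{\bf Step 1}. \emph{If $L\subseteq\Gr_GB$ is nonzero and stable under all $y_j,t_j$, then $L^{z(k)}\neq0$ for some integer $k$.}
Choose $z$ with $L^z\neq0$. By admissibility, there is $a$ such that $z_{a'}\in-p_{a'}-\N$ for $a'<a$ and $z_{a'}\in\N$ for $a'>a$. By Lemma~\ref{eigen}, either $z\in\Z^c$ or $z$ occurs in some $M/G^m$. In both cases $\sum e_{a'}z_{a'}\in\Z$, by \eqref{euler}. In particular, $z$ is real.

If $z_{a'}\neq0$, then $\sum_{j\in J_{a'}}y_jt_j$ is invertible on $L^z$, so $L^{z-\mathbf e_{a'}}\neq0$. Similarly, if $z_{a'}\neq-p_{a'}$, then $L^{z+\mathbf e_{a'}}\neq0$. These moves bring $z$ to some $z(k)$.

\noindent{\bf Step 2}. \emph{We have $(M/G^m)^{z(k)}=T_k/G^m$.}
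The left-hand side has weight $k$ by \eqref{euler}, and $z=z(k)$ is the only eigenvalue on $T_k$. So it suffices to see that the images of the operators \eqref{ops} have no $z$-component modulo $G^m$. For the three types of operators, such a component would come from $z+\mathbf e_a$ with $z_{a+1}<0$, from $z-\mathbf e_a$ with $z_{a-1}>-p_{a-1}$, or from $z+\mathbf e_a-\mathbf e_{a'}$ with $a<a'$. None of these points is admissible.

By Lemma~\ref{eigen} and Kashiwara's equivalence, it follows that $s$ has the same minimal polynomial on $(\Gr^m_GB)^{z(k)}$ and on $\Gr^m_GT_k$, provided that $k<D_r$ or $m<0$.

\noindent{\bf Step 3}. \emph{The point $z=z(D_r)$.}
The point $z+\mathbf e_a$ is admissible only for $a=c$, when it is $z(D_{r-1})$. Hence
\begin{equation}\label{positive}
(\Gr_G^mB)^z=\sum_{j\in J_c}t_j(\Gr_G^{m-1}B)^{z(D_{r-1})}\quad\text{for }m>0.
\end{equation}
To treat $m=0$, put $B'=\sum_jt_jB$. The Koszul complex of $t_1,\ldots,t_r$ on $B$ has no higher homology, since its associated graded for $F$ is the Koszul complex of the regular sequence $\f$. Thus $B'/G^1$ is the quotient of $(B/G^0)^r$ by the Koszul relations. In particular, it is supported at $0$.

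By Step 2, the quotient of $(B'/G^1)^z$ by the images of the $\partial_l$ is $C$. Indeed, only the coordinates in $J_c$ survive, and the Koszul relations between $j\in J_c$ and $h\notin J_c$ kill the image of $t_h$. The $\cD_{\A^n}$-linear map
$$s+r=\textstyle\sum_jt_jy_j\colon(\Gr_G^0B)^z\longrightarrow(B'/G^1)^z$$
therefore vanishes if and only if $\rho$ does. Moreover, $s+r$ is locally nilpotent on the target and acts on $C$ by a scalar, by \eqref{scalar}. So it kills the target, and $(s+r)^\epsilon$ kills $(\Gr_G^0B)^z$.

Let $b'$ be the least common multiple in the theorem. It divides $b_\f$ by \eqref{divides}, Step 3, and the equality $b_\f(-r)=0$. By Steps 2 and 3, including \eqref{positive}, the operator $b'(\sigma)$ kills every $(\Gr_GB)^{z(k)}$. Applying Step 1 to its image, we get $b'(\sigma)=0$.
\end{proof}

\section{Nonvanishing via Koszul complexes}

From now on the grading is the standard one, so $w=n$. In this section we show that various classes in $\Psi_i$, $K_i$, and $T_k$ are nonzero. Complexes closely related to the ones below are studied in \cite{AS}.

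Fix $i$ and put $N=n-i+1$. Let $S^i=R[y_1,\ldots,y_i]$ and $g^i_l=\sum_{j\leq i}y_j\,\partial f_j/\partial x_l$, and put
$$A^i=S^i/(g^i_1,\ldots,g^i_n,f_1,\ldots,f_{i-1}),\qquad \bar A^i=A^i/(f_i),\qquad \bar A^0=R.$$
A subscript $(k,p)$ indicates weight $k$ and $y$-degree $p$. We have $A^i/(y_i)=\bar A^{i-1}$, and $y_if_i=0$ in $A^i$ by Euler's formula. There are natural surjections $A^i\to\Gr^F\Psi_i$ and $\bar A^i\to\Gr^FK_i$.

Let $\Delta_i\subseteq R$ be generated by $f_1,\ldots,f_{i-1}$ and the maximal minors of the Jacobian matrix of $f_1,\ldots,f_i$. This ideal kills $A^i$ in positive $y$-degree. It is $\m$-primary. Indeed, at a point of $Z_{i-1}\smallsetminus Z_i$, Euler's formula shows that a linear relation among $df_1,\ldots,df_i$ cannot involve $df_i$, so the assertion follows from (T).

The coefficients of a closed form $df_1\wedge\ldots\wedge df_i\wedge dx_{l_1}\wedge\ldots\wedge dx_{l_{n-i-1}}$, taken with the usual signs, give a relation $\sum_l\xi_lg_l^i=0$. We call it a \emph{Cramer relation}. It has weight $D_i+n-i-1$, and it satisfies $\xi_l\in\Delta_i$ and $\sum_l\partial\xi_l/\partial x_l=0$.

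\begin{lem}\label{koszul}
Let $H_1$ be the first Koszul homology of $g^i_1,\ldots,g^i_n,f_1,\ldots,f_{i-1}$ on $S^i$.
\begin{enumerate}
\item[i)] We have $A^i_{k,p}=0$ for $p\geq N$ and $k>D_{i-1}-N$.
\item[ii)] We have $(H_1)_{k,p}=0$ for $p\neq1$ and $k\geq D_{i-1}-N$. In $y$-degree $1$, the $R$-module $H_1$ is generated by the Cramer relations.
\item[iii)] If $0\leq j\leq d_i(\beta_i-\alpha_i)=N(d_i-1)+D_{i-1}-n$, then there is a form $u\in R$ of degree $j$ such that $uy_i^N\neq0$ in $A^i$. In particular, $u\notin\Delta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $O=R/(f_1,\ldots,f_{i-1})$ is Gorenstein, of dimension $N$. In $y$-degree $p$, the Koszul homology is computed by the complex
$$L_q=O\otimes\wedge^q\C^n\otimes{\rm Sym}^{p-q}\C^i$$
attached to the Jacobian matrix $\phi\colon O^n\to O^i$. The ideal of maximal minors of $\phi$ has the maximal depth $N$. So for $1\leq p\leq N$, the complex $L_\bullet$ is the initial part of the Eagon--Northcott type resolution of ${\rm Sym}^p({\rm coker}\,\phi)$ \cite[Theorem~A2.10]{Ei}. For $p=1$ this is the Buchsbaum--Rim complex, whose next map is given by the Cramer relations. This proves ii) for $p\leq N$, the case $p=0$ being clear.

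Suppose that $p\geq N$. Away from $0$, the map $\phi$ is surjective with kernel of rank $N-1$, so $L_\bullet$ is exact there. The spectral sequences for local cohomology give
$$H_q(L_\bullet)\simeq H_{q+N}\big(H^N_\m(L_\bullet)\big).$$
The top degree of $H^N_\m(O)$ is $D_{i-1}-n$, which corresponds to weight $D_{i-1}$. Each exterior factor lowers the weight by $1$. So $H_q(L_\bullet)$ has weights at most $D_{i-1}-N-q$, which completes i) and ii).

For $p=N$, we get an embedding of $H_0(L_\bullet)$ in $H^N_\m(L_N)$, whose socle is concentrated in weight $D_{i-1}-N$. The element $y_i^N$ is nonzero, since all the relations lie in $\m S^i$. Its product with some monomial is thus a nonzero element of the socle. This monomial has degree $N(d_i-1)+D_{i-1}-n$, and we take for $u$ one of its divisors.
\end{proof}

\begin{lem}\label{strict}
The following hold.
\begin{enumerate}
\item[i)] We have $\Gr^F_p\Psi_{i,k}=A^i_{k,p}$ for $p\geq1$ and $k\geq D_{i-1}-N$.
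\item[ii)] Every form $u\in R\smallsetminus\Delta_i$ is nonzero in $\Psi_i$.
\item[iii)] Suppose that $i\leq n-2$. In weight $D_i$, the Koszul complex of $\partial_1,\ldots,\partial_n,t_1,\ldots,t_{i-1}$ on $S^i$ has no first homology, and every element of $F_qS^i$ that is zero in $\Psi_i$ lies in $\sum_l\partial_lF_{q-1}+\sum_{j<i}t_jF_q$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter the complex in iii) by $y$-degree, giving the $\partial_l$ degree $1$ and the $t_j$ degree $0$. Its associated graded is the complex in Lemma~\ref{koszul}. Suppose that $v\in F_qS^i$ has weight $k\geq D_{i-1}-N$ and
$$v=\sum_l\partial_l\xi_l+\sum_{j<i}t_j\eta_j,\qquad \xi_l\in F_{p-1},\ \eta_j\in F_p,\ p>q.$$
The leading terms of $(\xi,\eta)$ form a Koszul cycle. If its class in $H_1$ vanishes, then subtracting a boundary lowers $p$. So we can reach $p=\max\{q,1\}$, which gives i). In the setting of iii), the Cramer relations have weight greater than $D_i$. Then $H_1$ vanishes in weight $D_i$ in all $y$-degrees, and iii) follows.

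If $q=0$, the same argument shows that modulo $(f_1,\ldots,f_{i-1})$, the element $v$ is a sum of terms $\sum_l\partial_l(a\xi_l)=\sum_l\xi_l\,\partial a/\partial x_l$, with $a\in R$ and $\xi$ a Cramer relation. Hence $v\in\Delta_i$, and ii) holds in weights at least $D_{i-1}$.

If $u$ has smaller weight, choose $h$ such that the weight of $t_i^hu=f_i^hu$ lies in $[D_{i-1},D_i)$. The maximal minors have weight at least $D_i$, and $f_i^hu\notin(f_1,\ldots,f_{i-1})$. So $f_i^hu\notin\Delta_i$. Thus $t_i^hu$ is nonzero in $\Psi_i$, and so is $u$.
\end{proof}

\begin{rmk}\label{finite}
By Lemma~\ref{koszul}i), the space $\Psi_{i,k}$ is finite-dimensional for $k\geq D_{i-1}$. If the degrees are distinct, then $\Phi_i=\Psi_i$, and \eqref{seq} shows that every $T_k$ is finite-dimensional.
\end{rmk}

We next use a theorem of Konno (see \cite{Ko} and \cite[(1.3) and Theorem~1.6]{AS}): for $i<n$ and all $q$, we have
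\begin{equation}\label{konno}
\dim\bar A^i_{D_i,q}=h^{n-1-i-q,q}_{\rm prim}(Y_i).
\end{equation}
The range of nonzero Hodge numbers in i) below goes back to Deligne \cite{De}.

\begin{lem}\label{hodge}
Suppose that $i<n$.
\begin{enumerate}
\item[i)] We have $\Gr^F_qK_i=\bar A^i_{D_i,q}$, and this is nonzero if and only if $i+q\in E_i$.
\item[ii)] We have $\Gr^F\Psi_{i,D_i}=A^i_{D_i}$, and multiplication by $f_i$ embeds $\bar A^{i-1}_{D_{i-1}}$ in this space.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_i$ be the dimension of the primitive middle cohomology of $Y_i$, with $h_0=0$. The variety $X=Z_{i-1}\cap(f_i=1)$ is smooth and affine, and $S^i/(t_1,\ldots,t_{i-1},t_i-1)$ is the $\cD$-module push-forward of $\mathcal O_X$. Therefore
$$\Psi_i/(t_i-1)\Psi_i\simeq H^{n-i}_{\rm dR}(X),$$
where $u\in R$ corresponds to $u\,dx/(df_1\wedge\ldots\wedge df_i)$. The weights congruent to $D_i$ modulo $d_i$ give the part that is invariant under the $d_i$-th roots of unity. This part is $H^{n-i}(Y_{i-1}\smallsetminus Y_i)$, of dimension $h_{i-1}+h_i$ by the Gysin sequence.

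Both $y_it_i$ on $\Psi_{i,k}$ and $t_iy_i$ on $\Psi_{i,k+d_i}$ act by $(D_{i-1}-k)/d_i$. So $t_i\colon\Psi_{i,k}\to\Psi_{i,k+d_i}$ is bijective for $k>D_{i-1}$. We conclude that $\dim\Psi_{i,D_i}=h_{i-1}+h_i$.

Since $t_iy_i=0$ on $\Psi_{i,D_i}$ and $y_if_i=0$ in $A^i$, we have exact sequences
$$K_{i-1}\xrightarrow{t_i}\Psi_{i,D_i}\to K_i\to0,\qquad \bar A^{i-1}_{D_{i-1}}\xrightarrow{f_i}A^i_{D_i}\to\bar A^i_{D_i}\to0.$$
Each term of the second sequence surjects onto the associated graded of the corresponding term of the first. Comparing dimensions by means of \eqref{konno}, we obtain ii) and the equality in i).

If $\bar A^i_{D_i,q}\neq0$, then $q\geq0$ and $D_i\geq n-qd_i$, that is, $i+q\geq\kappa_i$. Hodge symmetry then gives $i+q\leq\gamma_i$. For the converse, by symmetry we may assume that $\kappa_i\leq i+q\leq(n+i-1)/2$. The last number is at most $\beta_i$. So Lemma~\ref{koszul}iii) gives $u$ of degree $d_i(i+q-\alpha_i)$ with $uy_i^N\neq0$. The element $uy_i^q$ has weight $D_i$. It is nonzero in $\bar A^i$, since $q<N$ and $y_if_i=0$.
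\end{proof}

The next lemma is the source of the double roots.

\begin{lem}\label{double}
Suppose that $r<n$.
\begin{enumerate}
\item[i)] If $i$ is a break and $v\in S^i_{D_i,q}$ is nonzero in $\bar A^i$, then $(s+i)v\notin F_qT_{D_i}$.
\item[ii)] If $D_{r-1}<n\leq D_r$, then $\epsilon=2$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), put $y=y_{i+1}$ and $\Omega=S^{i+1}/(\partial_1,\ldots,\partial_n,t_1,\ldots,t_{i-1})$. Then $\Omega/y\Omega=\Psi_i$ and $\Omega/t_i\Omega=\Psi_{i+1}$, and $(\Omega/yt_i\Omega)_{D_i}$ is a quotient of $T_{D_i}$. By Lemma~\ref{strict}iii) and the long exact sequence in Koszul homology, the map $y\colon\Omega_{D_{i+1}}\to\Omega_{D_i}$ is injective.

If the assertion fails, then Lemma~\ref{break} gives an equality $yf_{i+1}v=v'+yt_i\zeta$ in $\Omega_{D_i}$, with $v'\in F_q$. The image of $v'$ in $\Psi_i$ is zero. So Lemma~\ref{strict}iii) shows that $v'=yv''$ in $\Omega$, with $v''\in F_{q-1}$. Cancelling $y$, we get $f_{i+1}v\in F_{q-1}\Psi_{i+1}$. This contradicts Lemma~\ref{hodge}ii).

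For ii), take $i=r$, so that $N\geq2$ and $d_r\leq N(d_r-1)$. Lemma~\ref{koszul}iii) gives a form $u$ of degree $D_r-n$ with $uy_r\neq0$ in $A^r$. Then $uy_r\neq0$ in $\Psi_{r,D_{r-1}}$, by Lemma~\ref{strict}i). We have $G^0\Psi_{r,D_{r-1}}=0$ by Lemma~\ref{vanish}, so the last coordinate defines a map $C\to\Psi_{r,D_{r-1}}$. This map sends $\rho(u)$ to $uy_r$.
\end{proof}

\section{The range of the roots}

In this section we prove Theorem~\ref{main}. What is still missing is a bound on how negative a root can be.

\begin{prop}\label{upper}
Let $J_a=\{h+1,\ldots,i\}$. Suppose that for some $k$ and $m$ we have $s=-\alpha-m$ on $\Phi_{a,k}$ and $G^{m+1}\Phi_{a,k}\neq\Phi_{a,k}$. Then either $\alpha\leq\beta_i$, or $\alpha$ is an integer and $F_{\alpha-j-1}K_j\neq K_j$ for some $j\in\{h,i\}$.
\end{prop}

\begin{proof}
Assume that $\alpha>\beta_i$, and put $N=n-i+1$. For every $m\in\Z$, let $k(m)$ be the weight in which $s=-\alpha-m$. Then
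$$\cQ=\bigoplus_m\Phi_{a,k(m)}/G^{m+1}$$
is a nonzero quotient of $\Phi_a$, as a module over the Weyl algebra on the $y_j,t_j$ with $j\in J_a$. Let $\cQ'\subseteq\cQ$ be the submodule of elements killed by a power of the ideal $(y_j\mid j\in J_a)$.

Define the \emph{order} of $v\in S^i_{k,p}$ to be $i+p+(k-D_i)/d_i$. If $k=k(m)$, then the order is $\alpha+m+p$. Since $F_p\subseteq G^{-p}$, all elements of order less than $\alpha$ vanish in $\cQ$.

We first show, by induction on the order, that every $v\in S^i_{k,p}$ with $p\leq N$ maps to $\cQ'$. Multiplication by $y_j$, for $j\in J_a$, preserves the order, so we may assume that $p=N$. We may also assume that the order is at least $\alpha>\beta_i$, which gives $k>D_{i-1}-N$. By Lemma~\ref{koszul}i), we can write $v=\sum_lg^i_l\xi_l+\sum_{j<i}f_j\eta_j$. In $\Phi_a$ this gives
$$v=\sum_{h<j<i}t_j\eta_j-\sum_l\frac{\partial\xi_l}{\partial x_l}-\sum_{j<i}\frac{\partial\eta_j}{\partial y_j}.$$
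The $\eta_j$ with $j>h$ and all the derivatives have $y$-degree at most $N$, and their order is one less than that of $v$. This completes the induction.

Next, there is $k_1$ such that $\bar A^h_{k,p}=0$ for all $p\geq1$ and $k\geq k_1$. This is trivial for $h=0$, and otherwise it holds since $\Delta_h$ is $\m$-primary. For such $k$ and $p$, the class in $\Phi_a$ of any $v\in S^i_{k,p}$ is congruent modulo $F_{p-1}$ to some $\sum_{j\in J_a}y_jv_j$, with $v_j\in S^i_{k+d_i,p-1}$. By induction on $p$, all weights $k\geq k_1$ map to $\cQ'$. Hence the $t_j$ with $j\in J_a$ act locally nilpotently on $\cQ/\cQ'$.

We now apply Kashiwara's equivalence in the variables indexed by $J_a$. If $\cQ\neq\cQ'$, then $\cQ/\sum y_j\cQ$ is a nonzero quotient of $K_h$. If $\cQ=\cQ'$, then $\cQ/\sum t_j\cQ$ is a nonzero quotient of $K_i$. Since $s=-j$ on $K_j$, we conclude that $\alpha\in\Z$ and $G^{j-\alpha+1}K_j\neq K_j$ for some $j\in\{h,i\}$. The assertion follows, as $F_{\alpha-j-1}\subseteq G^{j-\alpha+1}$.
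\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion i) is immediate from Theorem~\ref{formula}. We will use the identity
\begin{equation}\label{diff}
\alpha_i-\alpha_{i+1}=(n-D_i)\big(1/d_i-1/d_{i+1}\big)
\end{equation}
from \cite[Lemma~2.2]{CDM}. It shows that $\alpha_1\geq\ldots\geq\alpha_r\geq r$ when $D_r\leq n$. If instead $D_r>n$, then $\kappa_r=r$ and $\gamma_r=n-1$. In both cases, $\gamma_j\leq\gamma_r$ for all $j$.

Suppose that $\Gr_G^mT_k\neq0$ and put $\alpha=\lambda(k)-m$. Lemma~\ref{vanish} gives $\alpha\geq\min_i\alpha_i$. If $\alpha\notin\Z$, then $T_k=\Phi_{a,k}$ for some $a$. In this case, Lemma~\ref{vanish} and Proposition~\ref{upper} give $\alpha\in\Lambda_i$, where $i=\max J_a$.

Suppose that $\alpha\in\Z$. The hypothesis of Proposition~\ref{upper} again holds for some $a$; when $k=D_i$ for a break $i$, this follows from \eqref{seq}. An integer that is at most $\beta_i$ is also at most $\gamma_i=\min\{n-1,\ n-(n-D_{i-1})/d_i\}$. If $F_{\alpha-j-1}K_j\neq K_j$ and $j<n$, then $\alpha\leq\gamma_j$ by Lemma~\ref{hodge}. If $j=n=r$, then $K_n=F_0K_n$ by Lemma~\ref{koszul}i), so $\alpha\leq r$. We have shown that every integral root $-\alpha\neq-r$ satisfies
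\begin{equation}\label{range}
\min_i\alpha_i\leq\alpha\leq\max\{r,\gamma_r\}.
\end{equation}

To finish ii), let $\alpha=\alpha_i+j/d_i\in\Lambda_i$, with $j<d_i$. By Lemmas~\ref{koszul}iii) and \ref{strict}ii), we have $G^0\Psi_{i,n+j}\neq0$. By Lemma~\ref{vanish}, we have $G^1\Psi_{i,n+j}=0$. So $-\alpha$ is a root, by \eqref{divides} and \eqref{scalar}.

The ``only if'' part of iii) follows from \eqref{range}. For the converse, note that $E_r\neq\emptyset$ forces $r<n$. Reduced elements with $\nu\neq0$ vanish in $K_r$, hence $G^{-q}K_r=F_qK_r$. By Lemma~\ref{hodge} and \eqref{divides}, the number $-\ell$ is a root for every $\ell\in E_r$.

For iv), put $\alpha=\min_i\alpha_i$. By ii), the number $-\alpha$ is a root, and only $-r$ can be a larger root. If $\alpha>r$, then $D_r<n$. In this case $\rho=0$ by Lemma~\ref{vanish}, and $-r$ is simple. If $\alpha=r$, then $D_r=n$, and $-r$ is double by Lemma~\ref{double}ii). This proves the first assertion, and also the second one when $\alpha\geq r$.

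Let now $\alpha<r<n$. If $n=D_i$ for a break $i$, then $\alpha=i$ and $G^1T_n=0$. Lemma~\ref{double}i), with $v=1$, gives $\theta(n,0)=2$. Conversely, if $-\alpha$ is double, then $\Gr^{i-\alpha}_GK_i\neq0$ for some break $i$. As $K_i$ is a quotient of both $\Psi_i$ and $\Psi_{i+1}$, Lemma~\ref{vanish} gives $\alpha\geq\max\{\alpha_i,\alpha_{i+1}\}$. Hence $\alpha_i=\alpha_{i+1}$, and $n=D_i$ by \eqref{diff}.
\end{proof}

\section{The closed formulas}

We begin with the case of quickly growing degrees. We put $d_0=0$.

\begin{proof}[Proof of Theorem~\ref{spread}]
\noindent{\bf Step 1}. \emph{The negative of every element of $\Lambda_i$ is a root.}
Put $e=d_i$ and $N=n-i+1$, and let $\alpha_i+j/e\in\Lambda_i$. By Theorem~\ref{main}, we may assume that $j\geq e$. Take $u$ of degree $j$ with $uy_i^N\neq0$ in $A^i$. By \eqref{divides}, it is enough to show that $u\notin G^1\Psi_i$. Let
$$p=\lfloor(n+j-D_{i-1}+N)/e\rfloor\qquad\text{and}\qquad p'=\min\{p,N-1\}.$$
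Since $D_{i-1}\leq e\leq j\leq N(e-1)+D_{i-1}-n$, we have $0\leq p\leq N$ and
\begin{equation}\label{jbound}
j<(p'+1)e+D_{i-1}\leq ne.
\end{equation}

Consider a reduced element $v=u'y^\mu f^\nu$ of weight $n+j$ that is nonzero in $\Psi_i$ and has $|\nu|>|\mu|$. If $\nu_h>0$ for some $h>i$, then \eqref{weight} gives $j\geq d_h\geq ne$, contradicting \eqref{jbound}. Hence $f^\nu=f_i^q$ with $q>|\mu|$, and $\mu$ is supported on indices less than $i$. Now \eqref{weight} gives $j\geq e+|\mu|(e-d_{i-1})$. If $|\mu|>p'$, then \eqref{jbound} yields
$$e<(p'+1)d_{i-1}+D_{i-1}\leq nd_{i-1},$$
which is false. So $|\mu|\leq p'$.

If $q\leq p$, then the class of $y_i^pv$ in $\Psi_i$ is a scalar multiple of $u'y^\mu y_i^{p-q}\in F_{p-1}$. If $q>p$, it is a scalar multiple of $u'y^\mu f_i^{q-p}\in f_iF_{p'}$. Its weight is $n+j-pe\geq D_{i-1}-N$.

Suppose that $u\in G^1\Psi_i$. Applying Lemma~\ref{strict} to $uy_i^p$, we get
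$$u\in\Delta_i+(f_i)\ \text{ if }p=0,\qquad uy_i^p\in f_iA^i\ \text{ if }0<p<N,\qquad uy_i^p=0\ \text{ if }p=N.$$
In every case $uy_i^N=0$ in $A^i$, a contradiction.

\noindent{\bf Step 2}. \emph{For $i<r$, we have $\theta(D_i,-q)=2$ if and only if $i+q\in E_i$.}
Let $uy^\mu f^\nu$ be a reduced element that is nonzero in $T_{D_i}$, with $\nu\neq0$ and $|\mu|-|\nu|\leq n-2-i$. We claim that $f^\nu=f_i$. The smallest index $h$ in the support of $\nu$ is at least $i$, and $\mu$ is supported on indices less than $h$. Therefore
$$D_i-n\geq|\nu|(d_h-d_{h-1})-(n-2-i)d_{h-1}.$$
If $h>i$, the right-hand side is at least $(i+1)d_{h-1}>D_i$. If $h=i$ and $|\nu|\geq2$, it is at least $d_i+id_{i-1}\geq D_i$. Both are impossible, which proves the claim. The element is thus $t_i(uy^\mu)$, so it vanishes in $K_i$ and is killed by $s+i$.

It follows that $G^{-q}K_i=F_qK_i$ for $q\leq n-2-i$. For larger $q$ both sides are $K_i$, by Lemma~\ref{hodge}. Hence $\theta(D_i,-q)=2$ implies $\Gr^F_qK_i\neq0$, that is, $i+q\in E_i$.

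Conversely, let $i+q\in E_i$, so that $q-1\leq n-2-i$. Since the degrees are distinct, each $y_jt_j$ acts on $T_{D_i}$ as a polynomial in $s$. By the claim, $G^{1-q}T_{D_i}$ is spanned by $F_{q-1}$, by $(s+i)F_{q-1}$, and by elements $uy^\mu f_i$ with $|\mu|\leq q$. So $G^{1-q}T_{D_i}\subseteq F_qT_{D_i}$. Lemma~\ref{double}i) now shows that $s+i$ is nonzero on $\Gr_G^{-q}T_{D_i}$.

\noindent{\bf Step 3}. \emph{Conclusion.}
We have $\bigcup_iE_i=\Z\cap[\min_i\alpha_i,\gamma_r]$. Indeed, the right-hand side contains every $E_i$. If $D_r\leq n$, it is $E_r$. Otherwise, let $h$ be smallest with $D_h\geq n$. Then $\min_i\alpha_i=\alpha_h\in(h-1,h]$, and the right-hand side is $\{h,\ldots,n-1\}=E_h$.

Theorems~\ref{main} and \ref{formula}, together with \eqref{range} and the two steps above, now give the formula, except possibly for the multiplicity of $-r$. If $D_r<n$, then $r<\min_i\alpha_i$ and $-r$ is simple. If $D_r\geq n$, then $r\in E_r$, and we must show that $-r$ is double. When $D_{r-1}<n$, this is Lemma~\ref{double}ii). When $D_{r-1}\geq n$, we have $r\in E_{r-1}$, and Step 2 applies.
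\end{proof}

For repeated degrees, the irreducibility of monodromy forces the opposite behavior.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $J_a=\{h+1,\ldots,i\}$ and $e=e_a$. For every $i'\in J_a$ we have
\begin{equation}\label{length}
e(\beta_{i'}-\alpha_{i'})=(n-i'+1)(e-2)+\textstyle\sum_{j<i'}(d_j-1).
\end{equation}
For $i'=i$ this is at least $e-1$. So Theorem~\ref{main} shows that $-\alpha_i-j/e$ is a root for $0\leq j<e$.

Fix such a $j$ and put $k=n+j$. Let $\Phi^{(k)}$ be the sum of the weight spaces of $\Phi_a$ with weight congruent to $k$ modulo $e$. It is a $\cD$-module on the span $W\subseteq R$ of $f_{h+1},\ldots,f_i$, with coordinates $y_{h+1},\ldots,y_i$. Let $U\subseteq\Phi^{(k)}$ be the submodule generated by the forms of degree $j$.

\noindent{\bf Claim}. \emph{If $h=0$ or $k\not\equiv D_h\pmod e$, then $\Phi^{(k)}/U$ is supported at $0\in W$.}

Let $V$ be the space of all forms of degree $e$. Replacing $f_{h+1},\ldots,f_i$ by a basis of $V$, we obtain a $\cD_V$-module $\Phi_V=\bigoplus_{k\bmod e}\Phi_V^{(k)}$, whose restriction to $W$ is $\Phi_a$. By construction, $\Phi_V$ is the Fourier transform of the direct image of
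$$L=S^h/(t_1,\ldots,t_h)\simeq H^h_{Z_h}(R)$$
under the Veronese map $\A^n\to V^*$. This map is the quotient by the $e$-th roots of unity, followed by a closed embedding.

The cone $Z_h$ is normal, hence irreducible. Its intersection cohomology $\cD$-module $L'$ is a submodule of $L$, with equality if $h=0$. Each of the $e$ isotypic summands of the direct image of $L'$ is the intermediate extension of a local system of rank one, and so it is simple. The quotient $L/L'$ is supported at $0$. By \eqref{euler}, its subspace killed by $\m$ has weight $D_h$. So it contributes only to the weights congruent to $D_h$. Under the hypothesis of the claim, $\Phi_V^{(k)}$ is therefore simple. It is regular holonomic, since the Fourier transform preserves regularity for monodromic modules \cite{Br}.

As $W$ is general, $W\smallsetminus\{0\}$ is transverse to a conical Whitney stratification adapted to $\Phi^{(k)}_V$. Restriction to $W\smallsetminus\{0\}$ is thus noncharacteristic and commutes with intermediate extension.

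Suppose first that $(e,j)\neq(2,1)$. By \eqref{length}, we have $j\leq e(\beta_{h+1}-\alpha_{h+1})$. So there is $u\notin\Delta_{h+1}$ of degree $j$, and $u$ is nonzero in $\Psi_{h+1}$. Its image in $\Psi_{h+1}/(y_{h+1}-1)$, the fiber of $\Phi_V$ at $f_{h+1}$, is also nonzero. If $k\not\equiv D_h$, this holds because $t_{h+1}y_{h+1}$ is invertible on $\Psi_{h+1}$ in all weights congruent to $k$. If $h=0$, it holds because the fiber, filtered by degree, has as associated graded the Jacobian ring $R/\Delta_1$.

This applies to any general element of $V$, or of $W$, in place of $f_{h+1}$. Hence $\Phi_V^{(k)}$ has full support, and $U$ is nonzero on $W\smallsetminus\{0\}$. The irreducible local system that corresponds to $\Phi_V^{(k)}$ is defined on the complement of a conical hypersurface $\Sigma$. Since $\dim W\geq2$, Zariski's Lefschetz theorem shows that $\pi_1(W\smallsetminus\Sigma)\to\pi_1(V\smallsetminus\Sigma)$ is surjective. Thus $\Phi^{(k)}$ is simple on $W\smallsetminus\{0\}$, and it equals $U$ there.

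If $(e,j)=(2,1)$, then $h=0$. Near a quadric of corank one, an analytic family of linear changes of variables brings the universal quadric to the form $x_1^2+\ldots+x_{n-1}^2+\tau x_n^2$. There $\Phi_V^{(k)}=\cD/\cD\tau$, generated by $x_n$. On $W\smallsetminus\{0\}$, the module $\Phi^{(k)}$ is thus an intermediate extension from the corank one locus, along which it equals $U$. So it equals $U$ on all of $W\smallsetminus\{0\}$. This proves the claim.

In weight $k+me$, we have $U\subseteq G^m$, while $G^{m+1}=0$ by Lemma~\ref{vanish}. By Kashiwara's equivalence, the claim gives $\Phi^{(k)}/U\simeq\C[t_{h+1},\ldots,t_i]\otimes K'$, where $K'$ is a quotient of $K_i$ and so has weight $D_i$. If $\alpha_i+j/e\notin\Z$, then $k\not\equiv D_i\pmod e$, and $K'=0$. The only root that $\Phi^{(k)}$ contributes in Theorem~\ref{formula} is then $-\alpha_i-j/e$. This proves the first assertion.

Suppose finally that all degrees equal $d$, so that $\Phi_1=M$. There are no breaks, so all roots other than $-r$ are simple. For $\ell\in\Z$, consider the $\cD_W$-submodule $U_\ell=\bigoplus_mG^mM_{(\ell+m)d}$. If $-\ell\neq-r$ is a root, then $U_\ell\neq U_{\ell-1}$. This forces $\ell\geq\ell_0:=\lceil n/d\rceil$.

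Apply the claim with $k=d\ell_0$. If $\ell>\ell_0$, then $U_{\ell-1}\supseteq U$. By Kashiwara's equivalence, the images of $U_\ell$ and $U_{\ell-1}$ in $K_r$ are different. These images are $F_{\ell-r}K_r$ and $F_{\ell-r-1}K_r$, so $\ell\in E_r$. The negatives of the integral roots therefore form the set $\{r,\ell_0\}\cup E_r$, where $E_r=\Z\cap[\kappa,n+r-1-\kappa]$.

It remains to compute $\epsilon$. If $\ell_0=r$, then $\epsilon=2$ by Lemma~\ref{double}ii). If $\ell_0>r$, then the source of $\rho$ is zero. If $\ell_0<r$, then $M_{D_{r-1}}\subseteq U$, because $\Phi^{(k)}/U$ has weights at least $D_r$. So $M_{D_{r-1}}\subseteq G^{r-1-\ell_0}\subseteq G^0$, and the target of $\rho$ is zero. This gives the stated formula.
\end{proof}

\begin{rmk}\label{diagonal}
The degrees do not determine $b_\f$. Let $f_j=\sum_lc_{jl}x_l^d$, where all minors of $(c_{jl})$ are nonzero. Then (T) holds, and so does the hypothesis of \cite{CDM}. The group that multiplies the coordinates by $d$-th roots of unity acts on $\Psi_1$ and preserves $G$.

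A monomial $u$ with all exponents at most $d-2$ is nonzero in $\Psi_1$, by Lemma~\ref{strict}ii). It does not lie in $G^1\Psi_1$, by \eqref{weight}, because no monomial of smaller degree has the same character. Hence $-k/d$ is a root for $n\leq k\leq n(d-1)$.

For $(n,r,d)=(3,2,4)$ this gives the root $-9/4$. On the other hand, by Theorem~\ref{general}, two general ternary quartics have
$$b_\f(s)=\big(s+\tfrac34\big)(s+1)\big(s+\tfrac54\big)\big(s+\tfrac32\big)(s+2).$$
\end{rmk}

\begin{thebibliography}{CDMO}

\bibitem[AS]{AS} A.~Adolphson and S.~Sperber, \emph{On the Jacobian ring of a complete intersection}, J. Algebra 304 (2006); arXiv:math/0610228.

\bibitem[Br]{Br} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem[BMS]{BMS} N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. 142 (2006), 779--797.

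\bibitem[CDM]{CDM} Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.

\bibitem[CDMO]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. 811 (2024); arXiv:2208.03277.

\bibitem[De]{De} P.~Deligne, \emph{Cohomologie des intersections compl\`etes}, SGA 7, Expos\'e XI, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Di]{Di} B.~Dirks, \emph{Some applications of microlocalization for local complete intersection subvarieties}, arXiv preprint, 2023.

\bibitem[DOR]{DOR} B.~Dirks, S.~Olano, and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\mathbb Q$-homology manifolds II: local complete intersections}, arXiv:2607.25861.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.

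\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Ko]{Ko} K.~Konno, \emph{On the variational Torelli problem for complete intersections}, Compositio Math. 78 (1991), 271--296.

\bibitem[Lee]{Lee} J.~Lee, \emph{The minimal exponents of semi-quasihomogeneous and Khovanskii non-degenerate complete intersections}, arXiv:2608.14892.

\bibitem[Ma]{Ma} B.~Malgrange, \emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Lecture Notes in Math. 459, Springer, 1975, 98--119.

\bibitem[To]{To} T.~Torrelli, \emph{Intersection homology $D$-modules and Bernstein polynomials associated with a complete intersection}, arXiv:0709.1578.

\end{thebibliography}

\end{document}
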